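\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb,graphicx}

\newcommand{\bool}{\{0,1\}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bow}{{\triangleright}}
\newcommand{\eow}{{\triangleleft}}
\newcommand{\hd}[1]{\underline{#1}}
\newcommand{\qi}{q_{\mathrm{i}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}

\title{Constant Delay and Constant Auxiliary Space from the Reflected Gray Code}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Enumeration}
\keywords{Gray code, constant delay, tape machine, deque machine}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Amarilli, David, Francis, Marsault, Monet and Strozecki proved that the binary
words of length~$\ell$ can be enumerated with constant delay and constant
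auxiliary space in two models: by a \emph{tape machine} that flips one bit
between consecutive outputs, and by a \emph{deque machine}. We derive both
theorems from one short lemma. When the textbook algorithm for the reflected Gray
code on $\ell-1$ bits is run on a stack, the stack holds every word of length
less than~$\ell$ exactly once.

Padding the stack on the right gives the tape machine, and padding it on the left
gives the deque machine. The latter follows four rules and carries two bits from
one output to the next: a direction, and a flag that tells it when to halt. It
needs neither the double traversal nor the lookahead of the original proofs.
\end{abstract}

\section{Introduction}

This paper is about listing the words of $\bool^\ell$ with as little time and
memory as possible. As usual for \emph{combinatorial Gray codes}~\cite{Mutze}, the
algorithm holds one word, edits it in place, and can output it in unit time. We
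ask for \emph{constant delay}, meaning a bounded number of steps per output, and
for \emph{constant auxiliary space}, meaning that a finite control is all that
drives the edits.

The classical listing is the \emph{binary reflected Gray code}
(BRGC)~\cite{Gray,Knuth}. It alternates between flipping the last bit and flipping
the bit just before the last~$1$. Finding the last~$1$ requires a search, which
may take linear time. One can avoid the search by maintaining pointers~\cite{BER},
or spread its cost by working ahead into a buffer~\cite{HR}, but both methods use
extra memory.

Amarilli et al.~\cite{ADF} met the two requirements together, with \emph{tape
machines}, which edit the word near a head, and with \emph{deque machines}, which
edit it at its endpoints. Their proofs traverse a complete binary tree. On a tape,
each node carries two words, ordered by the parity of the number of $0$'s on its
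path from the root. On a deque, the parity of the depth decides when a node is
output. The deque machine does not recognize the root, and passing through the
root inverts the parity, so the hard part is to stop at the right time. They give
two solutions: traversing the tree twice with a parity bit written on the deque,
or looking ahead along branches while counting heights modulo~$4$. We know of no
other proofs. A sequel~\cite{Walks} studies push-pop orderings of walks in graphs,
but addresses their existence and not their computation by such machines.

\subparagraph{Contributions.}
We give a single short proof of the two main theorems of~\cite{ADF}, in the same
models and for every length $\ell\geq1$. A machine is called \emph{Hamiltonian} if
it outputs each word once and then halts, and \emph{Hamming-1} if consecutive
outputs differ in one bit.

\begin{theorem}[\cite{ADF}]\label{thm:tape}
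Some tape machine is Hamiltonian, constant-delay and Hamming-1.
\end{theorem}

\begin{theorem}[\cite{ADF}]\label{thm:deque}
Some deque machine is Hamiltonian and constant-delay.
\end{theorem}

The idea is to keep the slow search of the BRGC and to output every one of its
steps. Store a BRGC word of length $\ell-1$ on a stack, and search for its
last~$1$ by popping the trailing $0$'s, which are later pushed back. The stack
then goes through each of the $2^\ell-1$ words of length less than~$\ell$ exactly
once. Padding these words to length~$\ell$ yields all words of $\bool^\ell$ but
one. On a deque, the missing word closes the run into a cycle, which returns to
its initial configuration after one tour. There is thus no parity to repair, and
halting only takes a flag.

We use no result of~\cite{ADF}, but we borrow two of its ideas: padding a short
word with a marker bit and a constant run, and watching the first two bits of the
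deque to detect the end. The code produced by our tape machine is also known, as
explained in \cref{sec:tape}. To our knowledge, its derivation from the BRGC and
the resulting deque machine are new.

\subparagraph{Paper outline.}
\Cref{sec:stack} proves the lemma about the stack. We deduce \cref{thm:tape} from
it in \cref{sec:tape}, and \cref{thm:deque} in \cref{sec:deque}. We conclude in
\cref{sec:ccl}.

\section{The Reflected Code on a Stack}\label{sec:stack}

Throughout, $x$ denotes a bit and $s,u,w$ denote binary words, which may be equal
to the empty word~$\varepsilon$. A bar denotes bitwise complement.

\subparagraph{The reflected code.}
For $n\geq1$ and $N=2^n$, the BRGC $G_n=(g_1,\ldots,g_N)$ is defined by
$G_1=(0,1)$ and $G_{n+1}=(0g_1,\ldots,0g_N,1g_N,\ldots,1g_1)$. The following facts
are standard~\cite[Section~7.2.1.1]{Knuth}; we include the proof for completeness.

\begin{lemma}\label{lem:brgc}
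\begin{enumerate}[(a)]
\item $G_n$ lists each word of $\bool^n$ once, from $g_1=0^n$ to
  $g_N=10^{n-1}$, and the words that start with~$0$ come first.
\item If $i$ is odd, then $g_i$ and $g_{i+1}$ differ exactly in their last bit.
\item If $i<N$ is even, then $g_i=ux10^k$ and $g_{i+1}=u\bar x10^k$ for some $u$,
  $x$ and $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on~$n$; the case $n=1$ and item~(a) are immediate. The relations
in~(b) and~(c) are symmetric and are preserved by prefixing a bit. Step~$i$
of~$G_n$, from $g_i$ to~$g_{i+1}$, gives steps $i$ and $2N-i$ of~$G_{n+1}$, which
have the same parity. The only other step of~$G_{n+1}$ has the even index~$N$ and
goes from $010^{n-1}$ to $110^{n-1}$.
\end{proof}

\subparagraph{Running the code on a stack.}
Fix $n\geq1$. We consider pairs $(d,s)$ of a \emph{direction} $d\in\{\dn,\up\}$
and a \emph{stack} $s\in\bool^{\leq n}$, whose top is on the right. They evolve by
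the rules below, of which at most one applies to any pair.
\[
\begin{array}{llcll}
\text{(S1)} & (\dn,\ s)   & \to & (\dn,\ s0)        & \text{if } |s|<n,\\
\text{(S2)} & (\dn,\ ux)  & \to & (\up,\ u\bar x)   & \text{if } |ux|=n,\\
\text{(S3)} & (\up,\ s0)  & \to & (\up,\ s),        & \\
\text{(S4)} & (\up,\ ux1) & \to & (\dn,\ u\bar x1). &
\end{array}
\]
The \emph{stack run} starts from $(\dn,\varepsilon)$ and continues as long as a
rule applies. See \cref{fig:run} for an example.

\begin{lemma}\label{lem:stack}
The stack run visits each word of $\bool^{\leq n}$ exactly once, and ends in
$(\up,1)$. It visits the words of length~$n$ in the order $g_1,\ldots,g_N$,
starting with the pair $(\dn,0^n)$.
\end{lemma}

\begin{proof}
Let $r_i$ be $g_i$ stripped of its trailing $0$'s, and call
$\{r_i,\,r_i0,\,r_i00,\,\ldots,\,g_i\}$ the \emph{block} of~$g_i$. The blocks
partition $\bool^{\leq n}$, because a word~$s$ lies in the block of $s0^{n-|s|}$
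and in no other.

The run starts at $(\dn,r_1)$, as $r_1=\varepsilon$. Suppose that it is at
$(\dn,r_i)$ with $i$ odd. Rule~(S1) takes it through the block of~$g_i$, from
$r_i$ to~$g_i$. Rule~(S2) then leads to $(\up,g_{i+1})$, by \cref{lem:brgc}(b).
Rule~(S3) takes it through the block of~$g_{i+1}$, from $g_{i+1}$ to~$r_{i+1}$. If
$i+1<N$, then $r_{i+1}=ux1$ and $r_{i+2}=u\bar x1$ by \cref{lem:brgc}(c), so (S4)
leads to $(\dn,r_{i+2})$. If $i+1=N$, then the run is at $(\up,1)$, where no rule
applies. Hence the run lists the blocks of $g_1,\ldots,g_N$ one after the other.
\end{proof}

\begin{figure}[t]
\centering
\resizebox{\linewidth}{!}{$
\begin{array}{r|cccc|c|c|cc|cc|c|c|ccc}
d & \dn&\dn&\dn&\dn & \up & \dn & \up&\up & \dn&\dn & \up & \dn & \up&\up&\up\\
s & \varepsilon&0&00&000 & 001 & 011 & 010&01 & 11&110 & 111 & 101 & 100&10&1\\
\hline
\tau(s) & \hd1000&1\hd100&11\hd10&111\hd1 & 110\hd1 & 100\hd1 & 101\hd1&10\hd10
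        & 00\hd10&001\hd1 & 000\hd1 & 010\hd1 & 011\hd1&01\hd10&0\hd100\\
\varphi(s) & 1110&1100&1000&0000 & 0001 & 0011 & 0010&1001
        & 1011&0110 & 0111 & 0101 & 0100&1010&1101
\end{array}$}
\caption{The stack run for $n=3$, split into blocks, with its images on a tape
($\tau$, \cref{sec:tape}) and on a deque ($\varphi$, \cref{sec:deque}) of length
$\ell=4$. The missing words are $0000$ on the tape and $1111$ on the deque.}
\label{fig:run}
\end{figure}

\section{Tape Machines}\label{sec:tape}

In this section we pad the stack on the right, which proves \cref{thm:tape}.

\subparagraph{Machine model.}
A \emph{tape machine}~\cite{ADF} is a deterministic Turing machine with finitely
many states and one head, whose only tape is $\bow w\eow$ with $w\in\bool^\ell$. A
transition reads the state and the scanned symbol, rewrites that symbol, moves the
head by at most one cell, and changes the state. Markers are neither overwritten
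nor written elsewhere, and a head on a marker must move back toward~$w$. The
machine starts in its initial state~$\qi$, with $w=0^\ell$ and the head on the
first bit, and it stops on reaching its halting state. Some states are \emph{output
states}: each visit to one of them \emph{produces} the current word~$w$.

The machine is \emph{Hamiltonian} if, for all $\ell\geq1$, it halts after
producing each word of $\bool^\ell$ exactly once. It is \emph{constant-delay} if
one bound, independent of~$\ell$, holds for the number of transitions before the
first output, between consecutive outputs, and after the last output. It is
\emph{Hamming-1} if consecutive outputs always differ in exactly one position.

As in~\cite{ADF}, we describe a machine by rules that act on a bounded window
around the head, whose position we underline. Such a rule is carried out by a
bounded number of transitions through non-output states: scan the window (stopping
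at markers), store it in the state, rewrite it, and place the head.

\begin{figure}[t]
\[
\begin{array}{llcl}
\text{(T0)} & (\qi,\ \bow\hd0\cdots)      & \to & (\dn,\ \bow\hd1\cdots)\\
\text{(T1)} & (\dn,\ \cdots\hd10\cdots)   & \to & (\dn,\ \cdots1\hd1\cdots)\\
\text{(T2)} & (\dn,\ \cdots x\hd1\eow)    & \to & (\up,\ \cdots\bar x\hd1\eow)\\
\text{(T3)} & (\up,\ \cdots1\hd1\cdots)   & \to & (\up,\ \cdots\hd10\cdots)\\
\text{(T4)} & (\up,\ \cdots x0\hd1\cdots) & \to & (\dn,\ \cdots\bar x0\hd1\cdots)
\end{array}
\]
\caption{The tape machine $\calT$. Its output states are $\qi$, $\dn$ and $\up$.
It halts when no rule applies. Recall that $x$ is a bit, never a marker.}
\label{fig:tape}
\end{figure}

\subparagraph{Constructing a Hamming-1 machine.}
\Cref{thm:tape} follows from the next statement.

\begin{proposition}\label{prp:tape}
The tape machine $\calT$ of \cref{fig:tape} is Hamiltonian, constant-delay and
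Hamming-1.
\end{proposition}

\begin{proof}
Every rule flips exactly one bit and goes from an output state to an output state,
so $\calT$ is Hamming-1 and constant-delay. For $\ell=1$, it produces $0$ and~$1$
and halts. For $\ell\geq2$, let $n=\ell-1$ and encode a stack
$s\in\bool^{\leq n}$ by
\[
  \tau(s)=\bar s\,\hd1\,0^{\,n-|s|}.
\]
The head is on the last~$1$, so $\tau$ is a bijection onto the words of
$\bool^\ell$ other than~$0^\ell$.

In $\tau(s)$, the bits to the left of the head spell~$\bar s$. The symbol to its
right is $0$ if $|s|<n$, and $\eow$ if $|s|=n$. Thus, for $1\leq j\leq4$, rule
(T$j$) applies to $(d,\tau(s))$ exactly when (S$j$) applies to $(d,s)$. The results
also correspond. Rules (T1) and (T3) pass between $\tau(s)=\bar s\,\hd10\,0^k$ and
$\tau(s0)=\bar s\,1\hd1\,0^k$, where $k=n-|s|-1$. Rules (T2) and (T4) flip the
last and the second-to-last bit of~$\bar s$, respectively.

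So $\calT$ produces $0^\ell$, moves to $(\dn,\tau(\varepsilon))$ by~(T0), follows
the stack run, and halts when that run ends. By \cref{lem:stack}, it produces
every other word exactly once.
\end{proof}

\subparagraph{Connections to known codes.}
The flips (T1)--(T4) are those of the machine $\calT_1$ of~\cite{ADF}, which lists
the nonzero words in the opposite order. Up to mirroring the words, this is the
$3$-skew-tolerant code of Sac Himelfarb and Schwartz~\cite{SHS}, itself one of the
supercomposite codes of Wilmer and Ernst~\cite{WE}. The proof above shows that
this code is the trace of the naive BRGC algorithm on one bit fewer.

\section{Deque Machines}\label{sec:deque}

We now pad the stack on the left. We first obtain a cycle through all words, and
then stop after one tour of it, which proves \cref{thm:deque}.

\subparagraph{Machine model.}
A \emph{deque machine}~\cite{ADF} has finitely many states and a word
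$w\in\bool^\ell$, initially~$0^\ell$, but no head and no markers. A transition
reads the state and the first and last bits of~$w$. Depending on these, it pops a
bit at one endpoint, pushes a bit at the same or the other endpoint, and changes
the state. In particular, one transition can overwrite the last bit, or
\emph{rotate} $w$ by one position in either direction. Outputs, halting, and the
terms Hamiltonian and constant-delay are as in \cref{sec:tape}.

\subparagraph{Constructing a cycle through all words.}
For $\ell\geq2$, exactly one of the following rules applies to each pair in
$\{\dn,\up\}\times\bool^\ell$.
\[
\begin{array}{llcl}
\text{(D1)} & (\dn,\ 1w)  & \to & (\dn,\ w0),\\
\text{(D2)} & (\dn,\ 0ux) & \to & (\up,\ 0u\bar x),\\
\text{(D3)} & (\up,\ w0)  & \to & (\up,\ 1w),\\
\text{(D4)} & (\up,\ ux1) & \to & (\dn,\ u\bar x1).
\end{array}
\]

\begin{lemma}\label{lem:cycle}
Let $\ell\geq2$. From $(\dn,0^\ell)$, the rules (D1)--(D4) visit each word of
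$\bool^\ell$ exactly once and then return to $(\dn,0^\ell)$. During this tour, all
words starting with $00$ come before all words starting with~$01$.
\end{lemma}

\begin{proof}
Let $n=\ell-1$ and encode a stack $s\in\bool^{\leq n}$ by
\[
  \varphi(s)=1^{\,n-|s|}\,0\,s.
\]
As $s$ is what follows the first~$0$, this is a bijection onto the words of
$\bool^\ell$ other than~$1^\ell$. Moreover, $\varphi(s)$ starts with~$0$ exactly
when $|s|=n$.

Each step (S$j$) of the stack run is mapped by $\varphi$ to a step~(D$j$). Indeed,
(D1) and (D3) pass between $\varphi(s)=1^{k+1}0s$ and $\varphi(s0)=1^k0s0$, where
$k=n-|s|-1$, while (D2) and (D4) flip the same bit of~$s$ as (S2) and~(S4). By
\cref{lem:stack}, the rules therefore lead from $(\dn,\varphi(\varepsilon))$ to
$(\up,\varphi(1))$, visiting each word other than $1^\ell$ once. Two more steps
visit $1^\ell$ and close the cycle:
\[
  (\up,\varphi(1))=(\up,\,1^{n-1}01)
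  \xrightarrow{\text{(D4)}} (\dn,\,1^{n+1})
  \xrightarrow{\text{(D1)}} (\dn,\,1^n0)=(\dn,\varphi(\varepsilon)).
\]
Again by \cref{lem:stack}, this cycle contains $(\dn,\varphi(0^n))=(\dn,0^\ell)$,
and from there the words starting with~$0$ appear in the order
$0g_1,\ldots,0g_N$. \Cref{lem:brgc}(a) now gives the last assertion.
\end{proof}

\subparagraph{Constructing a Hamiltonian machine.}
The machine $\calD$ stores a direction, initially~$\dn$, and a flag, initially
unset. For $\ell\geq2$, it repeats the following \emph{round}.
\begin{enumerate}
\item Read the first two bits. If they are $01$, set the flag. If they are $00$
  and the flag is set, halt.
\item Produce the current word.
\item Apply the appropriate rule among (D1)--(D4).
\end{enumerate}
Before the first round, $\calD$ overwrites the last bit of $0^\ell$ with~$1$ and
reads the first bit, which is then $1$ exactly when $\ell=1$. In that case it
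produces $1$, then~$0$, and halts. Otherwise it restores $0^\ell$ and begins the
rounds.

\begin{proposition}\label{prp:deque}
The deque machine $\calD$ is Hamiltonian and constant-delay.
\end{proposition}

\begin{proof}
The case $\ell=1$ is clear, so let $\ell\geq2$. The rounds follow the tour of
\cref{lem:cycle}. The flag gets set during the tour, at the first word starting
with~$01$. No later word of the tour starts with~$00$, so $\calD$ produces the
whole tour. The next word is~$0^\ell$, on which $\calD$ halts without producing
it.

It remains to express a round in the formal model. Step~1 takes two transitions:
rotate left, which puts the first two bits at the two endpoints, and rotate back.
The second transition enters either the halting state or an output state, which
accounts for step~2. Each of (D1), (D2) and (D3) is one transition, and (D4) is
the three transitions $ux1\to1ux\to1u\bar x\to u\bar x1$. The state only records
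the direction, the flag and the progress within the round, and only the states of
step~2 are output states. Each round thus takes at most five transitions, and each
round except the last produces a word.
\end{proof}

\subparagraph{Decrements.}
Running a rule backward with both directions inverted exchanges (D1) and (D3), and
leaves (D2) and (D4) unchanged. To step back along the cycle, it therefore suffices
to invert the direction, apply a rule, and invert the direction again. For
$\ell\geq2$, the four rules without the flag thus give a counter modulo~$2^\ell$,
with constant-time increments and decrements. This counter has no zero test.

\section{Conclusion and Future Work}\label{sec:ccl}

Both existence theorems of~\cite{ADF} follow from \cref{lem:stack}, by padding the
stack on one side or the other. Two questions of~\cite{ADF} about deque machines
are not settled here. The first is whether a machine can detect that decrements
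have brought it back to the start. The second is whether one pop and one push
between consecutive outputs can suffice. In our cycle, (D4) is the only rule that
needs more.

\end{document}
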